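# Flat holography without resummation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the zero-cosmological-constant limit of four-dimensional fluid/gravity holography reaches every Ricci-flat spacetime with a smooth null infinity of spherical section. No symmetry, smallness, analyticity or special Petrov type is assumed. Near any finite stretch of null infinity, such a spacetime belongs to a family of exact Einstein metrics whose conformal completions depend smoothly on $\Lambda$ across $\Lambda=0$, boundary included. For other compact sections, this holds if and only if the Weyl tensor vanishes at infinity. We also determine which boundary fluids have a derivative expansion with a finite limit at all orders. Besides the known leading scalings, the coefficient of $\Lambda^m$ in the viscous stress must obey one equation of order $m$ in Carrollian time, for each $m\geq1$. No finite subset of these equations suffices.

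## 1 Introduction

The derivative expansion of fluid/gravity correspondence builds an Einstein metric with $\Lambda=-3k^2$ from a relativistic boundary fluid. Ciambelli, Marteau, Petkou, Petropoulos and Siampos [1] observed that $k$ acts on the boundary as a speed of light, so that Ricci-flat spacetimes should be dual to Carrollian fluids. They established that the limit is smooth when the fluid has no shear and its heat current and viscous stress are fixed by the Cotton tensor. The expansion can then be summed, and the bulk is algebraically special. They left the general case open. The three-dimensional counterpart had been treated in [2].

Much has since been learned about formal solutions. Radial recursions with a cosmological constant were obtained in [3–5]. Compère, Fiorucci and Ruzziconi [4] recovered the flat solution space by trading the shear of the boundary metric for the Bondi shear before taking the limit. The work closest to ours is that of Campoleoni, Delfante, Pekar, Petropoulos, Rivera-Betancour and Vilatte [6]. They expanded the energy–momentum tensor in $k^2$ and found that cancelling the poles of the line element produces the flat evolution equations. Their calculation reaches order $1/r^2$, and they argued that the pattern continues. Bekaert, Campoleoni, Pekar and Raj [7] carried this programme out for free fields of any integer spin in even dimension.

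These results concern series, which need not converge. Exact solutions near the conformal boundary have been constructed separately for $\Lambda<0$ [8] and for $\Lambda=0$ [9–11]. Those theorems do not connect the two cases, because the timelike boundary of the first becomes characteristic in the second. Estimates uniform in $\Lambda\to0^+$ are known for the Teukolsky equation on slowly rotating Kerr–de Sitter [12]. They are linear, and extend to $r\sim\Lambda^{-1/2}$ rather than to the conformal boundary.

To our knowledge, two questions therefore remain:

1. Exactly which boundary fluids have a nonlinear derivative expansion that is finite at every order as $k\to0$?
2. Is a general Ricci-flat spacetime the limit of exact Einstein spacetimes, up to and including the boundary?

We answer both.

- Finiteness at all orders is equivalent to the scalings (3.1) together with the triangular sequence of equations (3.2).
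- A Ricci-flat metric with smooth null infinity and compact sections is such a limit, near each finite stretch of its boundary, if and only if its Weyl tensor vanishes there. For spherical sections this is automatic. The approximating metrics exist for both signs of $\Lambda$, on a region independent of $\Lambda$.

The second statement is the main result. Its proof avoids the degenerating boundary-value problem. We place infinity in the interior of a wedge bounded by two null hypersurfaces, switch on $\Lambda$ along these by solving ordinary differential equations, and fill the wedge using Friedrich's conformal field equations [9].

Section 2 sets up the expansion. Its recursion is a form of those in [3–5], and we derive it because we need its precise dependence on $k$. Sections 3 and 4 answer the two questions, and Sec. 5 gives examples. The curvature is computed in App. A.

## 2 The derivative expansion with a cosmological constant

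Throughout, $\kappa=k^2=-\Lambda/3$, and Einstein's equations read $E\equiv\mathrm{Ric}(g)+3\kappa g=0$. Smooth means $C^\infty$. A field is called *negligible* on a set if it vanishes there with all its derivatives.

### 2.1 The gauge and the boundary

#### Regular families

Let $\mathscr S$ be a closed connected surface, $I$ an open interval, and $\mathscr I=I\times\mathscr S$, with coordinates $(t,x^i)$. With $z=1/r$, the gauge of the derivative expansion [1,6] is

$$
g=-2\mu\,\mathrm dr+r^2\gamma(z),\qquad \mu=\Omega\,\mathrm dt-b_i\mathrm dx^i,\qquad \gamma(0)=-\kappa\mu^2+a_{ij}\mathrm dx^i\mathrm dx^j. \tag{2.1}
$$

Here $\gamma(z)$ is a symmetric tensor on $\mathscr I$, $\mu$ is independent of $z$, $\Omega>0$, and $a$ is positive definite. The restriction of $\partial_z\gamma(0)$ to $\ker\mu$ is the Bondi shear $C$. The origin of $r$ is fixed by $\operatorname{tr}C=0$. The derivative expansion is the Taylor series of $\gamma$ in $z$.

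The metric $z^2g=2\mu\,\mathrm dz+\gamma$ is non-degenerate at $z=0$, even for $\kappa=0$. We call a family (2.1) *regular* if $\mu$ and $\gamma$ are jointly smooth in $(\kappa,z,t,x)$, including at $\kappa=0$ and $z=0$.

#### Changing the Carrollian frame

If $g=\Theta^{-2}\bar g$, Einstein's equations are equivalent to

$$
\bar\nabla_\mu\bar\nabla_\nu\Theta=-\Theta L_{\mu\nu}+s\,\bar g_{\mu\nu},\qquad |\mathrm d\Theta|^2-2\Theta s=\kappa. \tag{2.2}
$$

Here $L$ is the Schouten tensor of $\bar g$, and the trace of the first equation defines $s$.

*Let $(\bar g_\kappa,\Theta_\kappa)$ be a smooth family obeying (2.2), at least to infinite order on $\{\Theta_\kappa=0\}\simeq\mathscr I$, where $\mathrm d\Theta_\kappa\ne0$. Let $\mu$ be a one-form on $\mathscr I$, smooth in $\kappa$, with $\mu(\bar\nabla\Theta)>0$ at $\kappa=0$. Near a compact stretch of $\mathscr I$ and for small $\kappa$, the family can be written as a regular family (2.1) with this $\mu$.*

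Extend $\mu$ to a spacetime covector $\tilde\mu$ along $\mathscr I$. The covector $\tilde\mu+c\,\mathrm d\Theta$ is null when

$$|\tilde\mu|^2+2c\,\tilde\mu(\bar\nabla\Theta)+c^2\kappa=0.$$

This has a unique root $c$ smooth at $\kappa=0$. Launch the $\bar g$-geodesics tangent to the dual vector, with affine parameter $\lambda$. They are transverse to $\mathscr I$, and $\bar g(\partial_\lambda,\cdot)=\mu$ along them.

By (2.2), $\partial_\lambda^2\Theta=0$ at $\lambda=0$, so $\Theta=\omega\lambda+O(\lambda^3)$ with $\omega>0$. Hence $r=-\int\Theta^{-2}\mathrm d\lambda$ equals $1/(\omega^2\lambda)$ plus a smooth function. Thus $z=1/r$ is a smooth coordinate, $z/\Theta$ is smooth and positive, and $g(\partial_r,\cdot)=-\mu$. A unique shift of $r$ sets $\operatorname{tr}C=0$.

Finally, in the metric $z^2g$, the vector $\upsilon=\operatorname{grad}z-\kappa\partial_z$ is tangent to $\mathscr I$. It obeys $\mu(\upsilon)=1$ and $\gamma(0)(\upsilon,\cdot)=-\kappa\mu$. Taking the $x^i$ constant along $\upsilon$ gives (2.1). Every step is smooth in $\kappa$.

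Regularity is therefore independent of the frame. The same is true of finiteness of the formal expansion, since Borel's lemma realizes any such series by a smooth family. We may thus compute with $\mu=\mathrm dt$.

#### The Weyl tensor at infinity

The curl of the first equation in (2.2) shows that the Weyl tensor of $\bar g$ obeys $W_{\mu\nu\sigma}{}^{\rho}\bar\nabla_\rho\Theta=0$ at $\Theta=0$. In four dimensions, a Weyl tensor that annihilates a non-null vector is zero. Hence *$W$ vanishes on $\mathscr I$ when $\kappa\neq0$* [13]. If (2.2) holds only to infinite order at a cut, the same argument shows that $W|_{\mathscr I}$ is negligible on that cut.

### 2.2 Einstein's equations

#### The radial hierarchy

For $\mu=\mathrm dt$ we write

$$
g=-2\,\mathrm dt\,\mathrm dr-V\mathrm dt^2+G_{ij}(\mathrm dx^i-U^i\mathrm dt)(\mathrm dx^j-U^j\mathrm dt),\qquad G=r^2h. \tag{2.3}
$$

In the gauge (2.1), $(h,U,z^2V)=(a,0,\kappa)$ at $z=0$. A prime denotes $\partial_r$. Introduce the null vectors $\ell=\partial_r$ and $\underline\ell=\partial_t+U^i\partial_i-\frac12V\partial_r$, and

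$$
K_{ij}=\tfrac12G'_{ij},\qquad \underline K_{ij}=\tfrac12(\partial_t+\mathcal L_U)G_{ij}-\tfrac12VK_{ij},\qquad \zeta_i=\tfrac12G_{ij}U^{j\prime}. \tag{2.4}
$$

Let $\vartheta,\underline\vartheta$ be the traces and $\sigma,\underline\sigma$ the traceless parts of the matrices $K^i{}_j,\underline K^i{}_j$. The connection and Gaussian curvature of $G$ are $D$ and $\mathcal K_G$, and those of $a$ are $\nabla$ and $\mathcal K_a$. Angular brackets denote the symmetric traceless part. Appendix A gives the nested system familiar from characteristic formulations [14]:

$$E_{\ell\ell}=-\vartheta'-\tfrac12\vartheta^2-\operatorname{tr}\sigma^2, \tag{2.5}$$

$$E_{\ell i}=(\partial_r+\vartheta)\zeta_i+D_j\sigma^j{}_i-\tfrac12\partial_i\vartheta, \tag{2.6}$$

$$\tfrac12G^{ij}E_{ij}=(\partial_r+\vartheta)\underline\vartheta+\mathcal K_G-D\!\cdot\!\zeta-|\zeta|^2+3\kappa, \tag{2.7}$$

$$\tfrac12\langle G^{-1}E\rangle=(\partial_r+\tfrac12\vartheta)\underline\sigma+\tfrac12\underline\vartheta\sigma+[\sigma,\underline\sigma]-\langle D\zeta+\zeta\zeta\rangle, \tag{2.8}$$

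$$E_{\ell\underline\ell}=\tfrac12V''-\underline\vartheta'-\operatorname{tr}K\underline K+D\!\cdot\!\zeta-2|\zeta|^2-3\kappa, \tag{2.9}$$

$$E_{\underline\ell i}=-(\partial_t+\mathcal L_U-\tfrac12V\partial_r+\underline\vartheta)\zeta_i+D_j\underline K^j{}_i-\partial_i(\underline\vartheta-\tfrac12V')-\tfrac12K_i{}^j\partial_jV, \tag{2.10}$$

$$E_{\underline\ell\underline\ell}=-\underline\ell(\underline\vartheta)-\tfrac12V'\underline\vartheta-\operatorname{tr}\underline K^2+\tfrac12D^2V+\zeta\!\cdot\!DV. \tag{2.11}$$

When $E_{\ell i}=E_{ij}=0$, the contracted Bianchi identity implies

$$
(\underline\ell+\underline\vartheta-V')E_{\ell\ell}+\vartheta E_{\ell\underline\ell}=0. \tag{2.12}
$$

When $E_{\ell\ell}$ and $E_{\ell\underline\ell}$ vanish as well, it implies

$$
(\partial_r+\vartheta)E_{\underline\ell i}=0,\qquad(\partial_r+\vartheta)E_{\underline\ell\underline\ell}=(D^i+2\zeta^i)E_{\underline\ell i}. \tag{2.13}
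$$

#### The first orders

A subscript $n$ denotes the coefficient of $z^n$. We regard $h_n$ as a matrix by raising an index with $a$, and call its traceless part $H_n$. Thus $H_1=C$. The Carrollian expansion and shear are defined by $a^{-1}\partial_ta=\theta+2\xi$, with $\xi$ traceless.

Since $K=z-\frac12z^2h^{-1}\partial_zh$, the order $z^{n+2}$ of (2.5) fixes $n(n-1)\operatorname{tr}h_n$ in terms of lower coefficients. In particular $h_2=\frac14C^2+H_2$, and

$$
\sigma=-\tfrac12Cz^2-H_2z^3+\cdots,\qquad \vartheta=2z+\tfrac14\operatorname{tr}(C^2)z^3+\tfrac12\operatorname{tr}(CH_2)z^4+\cdots. \tag{2.14}
$$

The operator $\partial_r+\vartheta$ sends $z^n$ to $(2-n)z^{n+1}+O(z^{n+3})$. Equations (2.6) and (2.7) therefore determine $\zeta$ and $\underline\vartheta$, apart from

$$N=\zeta_2,\qquad M=\tfrac12\underline\vartheta_2,$$

and each imposes one condition at order $z^3$. Then (2.4) gives $U$ and, through the trace of $\underline K$, gives $V$.

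From (2.6), $\zeta_0=0$ and $\zeta_1=-U_2=\frac12\nabla\!\cdot C$. At order $z^3$, the difference between $D$ and $\nabla$ contributes $\frac18\partial_i\operatorname{tr}C^2$, which cancels $-\frac12\partial_i\vartheta_3$. There remains

$$
\nabla\!\cdot H_2=0. \tag{2.15}
$$

From (2.7),

$$
\underline\vartheta=-\kappa z^{-1}+(\kappa\vartheta_3-\mathcal K_a)z+\cdots,\qquad V=\kappa z^{-2}+\theta z^{-1}+\mathcal K_a-\tfrac32\kappa\vartheta_3+\cdots. \tag{2.16}
$$

Its order $z^3$ reduces to $\kappa\vartheta_4=0$, because $(\mathcal K_G)_3=\frac12\nabla_i\nabla_jC^{ij}=\nabla\!\cdot\zeta_1$.

We next insert in (2.8)

$$
\underline\sigma=\tfrac12\langle h^{-1}\partial_th\rangle+\langle DU\rangle-\tfrac12V\sigma. \tag{2.17}
$$

Order $z$ gives

$$
\xi=-\tfrac12\kappa C, \tag{2.18}
$$

and order $z^2$ gives $\kappa H_2=0$. We set $H_2=0$ from now on, which also gives $\vartheta_4=0$. This is a restriction only at $\kappa=0$, and we return to it in Sec. 4.2.

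Now $h=a(1+\frac12zC)^2+O(z^3)$, and (2.17) yields

$$
\underline\sigma_0=-\tfrac14\kappa C,\qquad \underline\sigma_1=\tfrac12\partial_tC+\tfrac14\theta C,
$$

$$
\underline\sigma_2=-\tfrac14[C,\partial_tC]-\langle\nabla\zeta_1\rangle-\tfrac12\kappa\sigma_4+\tfrac14V_0C.
$$

The order $z^3$ of (2.8) is thus

$$
-\underline\sigma_2+\tfrac12\vartheta_3\underline\sigma_0-\tfrac12\kappa\sigma_4-\tfrac14\underline\vartheta_1C-\tfrac12[C,\underline\sigma_1]-\langle\nabla\zeta_1\rangle=-\tfrac14\left(V_0+\underline\vartheta_1+\tfrac12\kappa\vartheta_3\right)C.
$$

It vanishes identically by (2.16).

#### All remaining orders

Induction in (2.4)–(2.7) shows that $\vartheta_{m+2}$, $\operatorname{tr}h_{m+1}$, $\zeta_m$, $U_{m+1}$, $\underline\vartheta_m$ and $V_{m-1}$ are differential polynomials in $a,\theta,C,M,N,H_3,\dots,H_m$. By this we mean polynomials in these fields, their derivatives, $a^{-1}$ and $\kappa$. No division by $\kappa$ occurs, and no time derivative of $M$ or $N$.

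Consider the order $z^{n+1}$ of (2.8), for $n\geq3$. The equation is symmetric and traceless with respect to $h$. Once its lower orders hold, we may therefore project it on its symmetric traceless part with respect to $a$. It contains the coefficients listed above only for $m\leq n-1$. Apart from those, and from products $CH_n$ and $H_nC$,

$$
\sigma_{n+2}\simeq-\tfrac12(n+1)H_{n+1},\qquad \underline\sigma_n\simeq\tfrac12\hat{\mathscr D}_tH_n+\tfrac14(n+1)\kappa H_{n+1}.
$$

Here $\hat{\mathscr D}_tH_n=\partial_tH_n+\frac n2\theta H_n+[\xi,H_n]$ is the Weyl–Carroll derivative of [1] at weight $n$. It preserves symmetric traceless tensors and raises their weight by one.

The projection removes the products, including those from $[\sigma,\underline\sigma]$, because a product of two symmetric traceless $2\times2$ matrices has no symmetric traceless part. The remaining contribution of $H_n$ and $H_{n+1}$ is $(1-n)\underline\sigma_n-\frac12\kappa\sigma_{n+2}$. Multiplying by $-2$, we obtain

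$$
\boxed{(n-1)\hat{\mathscr D}_tH_n+\tfrac12(n+1)(n-2)\,\kappa H_{n+1}=P_n,\qquad n\geq3,} \tag{2.19}
$$

where $P_n$ is a differential polynomial in $a,\theta,C,M,N,H_3,\dots,H_{n-1}$.

Equation (2.12) now gives $E_{\ell\underline\ell}=0$. By (2.13), the series $E_{\underline\ell i}$ and $E_{\underline\ell\underline\ell}$ vanish if their $z^2$ coefficients do. From (2.10) and (2.11), these last conditions have the form

$$
(\partial_t+\tfrac32\theta)M=P_M,\qquad(\partial_t+\theta)N=P_N, \tag{2.20}
$$

with differential polynomials on the right. None of $P_M,P_N,P_n$ contains a time derivative of $M$ or $N$.

At $\kappa=0$ one has $V=O(z^{-1})$ and $\underline K^i{}_j,\zeta_i=O(z)$. Counting powers then shows that $P_M$ involves only $a,\theta,C$, and $P_N$ only these and $M$. For $C=0$, the first equation becomes the Robinson–Trautman equation, with $P_M=\frac14\nabla^2\mathcal K_a$.

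*Formal solutions with $H_2=0$ are thus in one-to-one correspondence with solutions of (2.18)–(2.20), for every real $\kappa$.*

#### The fluid variables

Let $\varepsilon,q,\tau$ be the energy density, heat current and viscous stress of the fluid. Let $*c_i$ and $*c_{ij}$ be the transverse duals of the Cotton current and stress [1]. Following [6], define

$$
\Delta q_i=q_i-\frac{*c_i}{8\pi G_{\rm N}},\qquad\Delta\tau_{ij}=\tau_{ij}+\frac{*c_{ij}}{8\pi G_{\rm N}\kappa}.
$$

For $\kappa>0$, it is shown in [6, Eqs. (2.53), (2.60)] that the $1/r$ coefficient of the line element is

$$8\pi G_{\rm N}\left(\varepsilon\mu^2-\tfrac4{3\kappa}\mu\,\Delta q+\tfrac2{3\kappa}\Delta\tau\right),$$

and that the conditions (2.20) express energy–momentum conservation. Comparison with (2.3) gives

$$
\begin{aligned}
M&=4\pi G_{\rm N}\varepsilon-\tfrac14\nabla_i\nabla_jC^{ij}-\tfrac1{16}(\partial_t+\theta)\operatorname{tr}C^2,\\
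N_i&=-\frac{8\pi G_{\rm N}}\kappa\Delta q_i-\tfrac14C_{ij}\nabla_lC^{jl},\qquad H_3=\frac{16\pi G_{\rm N}}{3\kappa}\Delta\tau .
\end{aligned} \tag{2.21}
$$

The resummable fluids of [1] are those with $\xi=\Delta q=\Delta\tau=0$ in some frame.

## 3 The Ricci-flat limit I: finiteness at every order

#### The finiteness conditions

Let $a$ be smooth in $\kappa\geq0$, and consider a conformal fluid, smooth in $\kappa>0$, that obeys the conservation equations. Equation (2.19) determines $H_4,H_5,\dots$, with one division by $\kappa$ at each step. We call a quantity *finite* if it extends smoothly to $\kappa=0$, and write $X^{(j)}$ for its Taylor coefficient of $\kappa^j$. The tensor $\Delta\tau$ is taken with mixed indices.

*The derivative expansion is finite at every order if and only if*

$$
\boxed{\varepsilon,\quad\xi/\kappa,\quad\Delta q/\kappa,\quad\Delta\tau/\kappa\quad\text{are finite,}} \tag{3.1}
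$$

*and*

$$
\boxed{\hat{\mathscr D}_t^{\,m}\Delta\tau^{(m)}=\mathcal F_m\qquad\text{for all }m\geq1.} \tag{3.2}
$$

*Here $\hat{\mathscr D}_t$ is evaluated at $\kappa=0$. The universal differential polynomial $\mathcal F_m$, constructed below, involves only Taylor coefficients of order less than $m$ of $a,C,M,N,\Delta\tau$. Given (3.1), the first $m$ equations (3.2) are equivalent to finiteness through order $1/r^{m+1}$.*

The scalings (3.1) and the first equation (3.2) correspond to the orders computed in [6].

By (2.18) and (2.21), condition (3.1) says that $C,M,N,H_3$ are finite. Every other coefficient of the metric is polynomial in these and the $H_n$, so only the $H_n$ need examining. Suppose $H_3,\dots,H_n$ are finite. By (2.19), $H_{n+1}$ is finite precisely when

$$
(n-1)\hat{\mathscr D}_tH_n^{(0)}=P_n^{(0)}. \tag{3.3}
$$

Assign level $n-2+j$ to $H_n^{(j)}$, and level $j$ to the $j$-th coefficients of $a,\theta,C,M,N$. Then $\Delta\tau^{(m)}$ has level $m$. If (3.3) holds, the order $\kappa^{j+1}$ of (2.19) reads

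$$
H_{n+1}^{(j)}=-\frac{2(n-1)}{(n+1)(n-2)}\hat{\mathscr D}_tH_n^{(j+1)}+\cdots.
$$

The omitted terms contain only fields of level below $n-1+j$, because $P_n$ contains no $H_p$ with $p\geq n$. Iterating down to $H_3$ and using (2.21), we find

$$
H_{m+2}^{(0)}=32\pi G_{\rm N}\frac{(-2)^{m-1}m}{(m+2)!}\,\hat{\mathscr D}_t^{\,m-1}\Delta\tau^{(m)}+\cdots, \tag{3.4}
$$

where the remainder involves only boundary data of level below $m$. The same is true of $P^{(0)}_{m+2}$. Substituting (3.4) in (3.3) with $n=m+2$ defines $\mathcal F_m$ and gives (3.2). Induction on $m$ proves the statement.

#### The Carrollian data

Equation (3.4) locates the entire tower of flat data inside the anti-de Sitter viscous stress. At $\kappa=0$, Eqs. (2.18)–(2.20) are linear ordinary differential equations in $t$ for $a,M,N,H_3,H_4,\dots$, taken in that order. A flat derivative expansion is therefore specified freely and uniquely by

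$$
\theta,\ C\ \text{ on }\mathscr I,\qquad a,\ M,\ N,\ H_3,\ H_4,\dots\ \text{ on one cut}. \tag{3.5}
$$

The same ordering works at each higher order in $\kappa$. Hence (3.2) and the conservation equations can be solved simultaneously, as power series in $\kappa$, for any data (3.5).

## 4 The Ricci-flat limit II: exact spacetimes

### 4.1 The statement and the tools

> *Let $g_0$ be a Ricci-flat metric of the form (2.1) with $\kappa=0$, in any Carrollian frame, with $\gamma$ smooth up to $z=0$. The following are equivalent.*
>
> *(a) The Weyl tensor of $z^2g_0$ vanishes at $z=0$.*
>
> *(b) For every compact interval $J\subset I$, there are $\kappa_*,z_*>0$ and a regular family $g_\kappa$, $|\kappa|<\kappa_*$, on $J\times\mathscr S\times\{0<z<z_*\}$, such that*
> $$\boxed{\mathrm{Ric}(g_\kappa)=-3\kappa\,g_\kappa,\qquad g_\kappa|_{\kappa=0}=g_0.} \tag{4.1}$$
>
> *Both always hold when $\mathscr S$ is a sphere.*

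That (b) implies (a) follows from the end of Sec. 2.1 by continuity in $\kappa$. For the converse, we adapt Rendall's reduction of characteristic problems to Cauchy problems [15]. Data extending beyond infinity, and corrections of approximate data along null generators, have been used at $\Lambda=0$ in [11] and [16], respectively. We rely on two published results.

#### The conformal wave equations

Friedrich's equations [9] for $\Phi=(\bar g,\Theta,s,L,d)$ consist of (2.2), of

$$
\bar\nabla_\mu s=-L_{\mu\nu}\bar\nabla^\nu\Theta,\qquad 2\bar\nabla_{[\mu}L_{\nu]\sigma}=d_{\nu\mu\sigma}{}^\rho\bar\nabla_\rho\Theta,\qquad\bar\nabla_\rho d_{\mu\nu\sigma}{}^\rho=0,
$$

and of the requirement that $\bar g$ have Schouten tensor $L$ and Weyl tensor $\Theta d$. Where $\Theta\ne0$, they are equivalent to $E=0$.

Choose a target metric $\hat g$ and a function $\hat R$, and impose the gauge

$$\bar g^{\mu\nu}(\bar\Gamma^\sigma_{\mu\nu}-\hat\Gamma^\sigma_{\mu\nu})=0,\qquad R[\bar g]=\hat R.$$

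Paetz [17, Sec. 3] shows the following for any $\Lambda$ (see also [18]). Differentiating and combining these equations gives a system

$$
\mathcal P(\Phi)\equiv\bar g^{\mu\nu}\hat\nabla_\mu\hat\nabla_\nu\Phi-F(x,\Phi,\hat\nabla\Phi)=0, \tag{4.2}
$$

with $F$ smooth, also at $\Theta=0$. Conversely, for a solution of (4.2), the errors in the algebraic symmetries, the gauge conditions and Friedrich's differential equations obey, successively, linear homogeneous systems of wave equations. Once they vanish, $|\mathrm d\Theta|^2-2\Theta s$ is constant.

#### Stability of the Cauchy problem

Consider a quasilinear wave system on a finite time slab with sections $\mathbb R\times\mathscr S$. Assume that it is uniformly hyperbolic, has smooth coefficients with bounded derivatives, and admits the zero solution. Add a smooth source supported in a fixed compact set.

There is a finite $m$ such that, if the source is small in $C^m$, a unique smooth solution with zero Cauchy data exists on the whole slab. Its $C^1$ norm is at most a constant times the $C^m$ norm of the source. It depends smoothly on parameters in the coefficients and the source. This is the standard theory of symmetric hyperbolic systems [19].

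### 4.2 Solving on two null hypersurfaces

#### Switching on the cosmological constant at a cut

Use the frame $\mu=\mathrm dt$. After a shift and a constant rescaling of $t$, we may assume that $J\subset(0,T)$ and that $g_0$ is defined for $-1\leq t\leq T+3$. Extend $h$, $U$ and $z^2V$ smoothly to $z<0$, imposing no equation there.

The components $W^i{}_{\ell j\ell}$ form the matrix $-(\partial_r+\vartheta)\sigma=-z^4H_2+O(z^5)$. Since $\ell=-z^2\partial_z$, condition (a) implies $H_2=0$. On a sphere, $H_2=0$ follows instead from (2.15), because the sphere carries no non-zero symmetric, traceless, divergence-free tensor. It therefore suffices to derive (b) from $H_2=0$.

Solve (2.18)–(2.20) as power series in $t$, for arbitrary $\kappa$, with the data (3.5) of $g_0$ and the cut $S=\{t=z=0\}$. For $C_{ij}$, take the part of the Bondi shear of $g_0$ that is traceless with respect to the evolving $a$.

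After successive elimination of the $\partial_tH_m$ from the right-hand sides, each equation gives the time derivative of one unknown in terms of finitely many unknowns and their spatial derivatives. All Taylor coefficients are thus determined uniquely and are polynomial in $\kappa$. At $\kappa=0$ they are those of $g_0$.

Apply Borel's lemma in $(t,z)$ to the difference from $g_0$, divided by $\kappa$. We obtain a smooth family (2.3), equal to $g_0$ at $\kappa=0$, for which $E$ is negligible on $S$. Here and below, finite-order poles at $z=0$ are harmless, since a function negligible at $z=0$ remains so after division by $z$. On $S$, the statement refers to the smooth tensor $z^2E$.

By Sec. 2.1, $W|_{z=0}$ is negligible on $S$ for $\kappa\ne0$, and hence also for $\kappa=0$. Since any cut could have been used, this shows in passing that $H_2=0$ implies (a).

#### Propagation along a null hypersurface

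*Let $g_\kappa$ be a smooth family (2.3) near a compact piece $\mathcal N$ of $\{t=0\}$. Let $\mathcal B$ be either a hypersurface of constant $r$, or $\{z=0\}$ with $h,U,z^2V$ smooth across it. Suppose that $E$ is negligible on $\mathcal N\cap\mathcal B$, and that the solution of (4.3) below has no zero. Then $G,U,V$ can be corrected near $\mathcal N$, smoothly in $\kappa$ and by terms negligible on $\mathcal B$, so that $E$ becomes negligible on $\mathcal N$. If for some $\kappa$ this was already so on one side of $\mathcal B$, the correction vanishes there.*

First rescale $G$ conformally on $\mathcal N$, which leaves $\sigma$ unchanged. In terms of $\rho=(\det G)^{1/4}$, or of $\psi=(\det h)^{1/4}$ near infinity, the equation $E_{\ell\ell}=0$ is

$$
\partial_r^2\rho+\tfrac12\rho\operatorname{tr}\sigma^2=0,\qquad\text{or}\qquad\partial_z^2\psi+\tfrac12\psi\,z^{-4}\operatorname{tr}\sigma^2=0. \tag{4.3}
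$$

Both are linear with smooth coefficients. Solve the relevant one with the old Cauchy data on $\mathcal B$. The resulting change is negligible on $\mathcal B$.

Next regard $G,\zeta,U,\underline K,V$ as independent power series in $t$. Suppose $G$ is known through order $t^j$, and the others through order $t^{j-1}$. Their $t^j$ coefficients obey linear radial equations, in this order:

- (2.6) for $\zeta$;
- the last relation in (2.4) for $U$;
- $E_{ij}=0$, in the form (A.1), for the symmetric tensor $\underline K_{ij}$;
- (2.9) for $V'$, and then $V$.

The relation $\partial_tG=2\underline K+VK-\mathcal L_UG$ then supplies the next coefficient of $G$.

At each step, the old coefficient solves the same equation up to an error negligible on $\mathcal B$. At finite $r$, we solve for the correction with zero initial value. At infinity, $K^i{}_j=O(z)$, so the correction $y$ obeys

$$z\partial_zy=Ay+f,$$

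with $A$ smooth and $f$ negligible at $z=0$. The propagator $\Pi(z,z')$ of the homogeneous equation is bounded by a fixed power of $z/z'$ for $0<z'/z\leq1$. Each of its derivatives in $(x,\kappa)$ obeys a bound of the same kind. Therefore

$$y(z)=\int_0^z\Pi(z,z')f(z')\,\frac{\mathrm dz'}{z'}$$

is the unique negligible solution, and it is smooth in $(x,\kappa)$. It vanishes on any side where $f$ does.

Sum the corrections as $\sum_jt^j\chi(t/\epsilon_j)y_j$, with $\chi$ a bump function equal to one near zero and $\epsilon_j\to0$ sufficiently fast. The sum has the stated properties. Now $E_{\ell i}$, $E_{ij}$ and $E_{\ell\underline\ell}$ are negligible on $\mathcal N$, and $E_{\ell\ell}$ vanishes on it. Since $\underline\ell$ is transverse to $\mathcal N$, Eq. (2.12) makes $E_{\ell\ell}$ negligible too.

By (2.13), every $t$-coefficient of $\sqrt{\det G}\,E_{\underline\ell i}$ is independent of $r$. It is negligible on $\mathcal B$, and so it vanishes. The same argument then applies to $E_{\underline\ell\underline\ell}$, which completes the proof.

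#### The two sides of the wedge

Apply this result first to $\mathcal N=\{t=0,\ |z|\leq z_0\}$, with $\mathcal B=\{z=0\}$. Take $z_0<\frac12$ and $|\kappa|$ small enough that $\psi>0$, $h$ is positive definite and $|z^2V|<1$. At $\kappa=0$, the metric is still $g_0$ for $z\geq0$.

From each cut of $\mathcal N$ of constant $z$, launch the future null normal geodesics transverse to $\mathcal N$. At $\kappa=0$, those leaving $z=0$ are the generators of $\mathscr I$. Neighbouring cuts therefore generate a smooth null foliation near $\mathscr I$, up to $t=T+2$. Fix a small $z_1>0$. The leaf through $z=z_1$ is a graph

$$\mathcal N'=\{z=Z_\kappa(t,x)\},\qquad 0<Z_\kappa<z_0/4,$$

for $\kappa=0$, and by continuity for small $\kappa$.

Label the leaves by $t'=z_1-z|_{\mathcal N}$, and carry the $x^i$ along the geodesics. Let $r'$ be the physical affine parameter, vanishing on $\mathcal N$ and normalized there by $g(\partial_{r'},\partial_{t'})=-1$. In these coordinates the metric again has the form (2.3).

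Apply the propagation result a second time, along $\mathcal N'$, with $\mathcal B=\{r'=0\}\subset\mathcal N$. The correction vanishes at $\kappa=0$, so $\rho$ has no zero for small $\kappa$. The correction is also negligible on $\mathcal N$, so it preserves the first step.

We now have a smooth family $\hat g_\kappa$ of conformally rescaled metrics, with $\hat g_0=z^2g_0$ for $z\geq0$. The metric $z^{-2}\hat g_\kappa$ is Einstein to infinite order on the two null sides of the wedge

$$\mathcal W=\{t\geq0,\ z\leq Z_\kappa\}.$$

### 4.3 Filling the wedge

#### The approximate solution

Define $\hat\Phi_\kappa$ by taking $\bar g=\hat g_\kappa$, $\Theta=z$, the corresponding $L$ and $s$, and

$$d=z^{-1}\big(W-\chi_0(z)\,W|_{z=0}\big).$$

Here $W|_{z=0}$ is extended independently of $z$, and the cutoff $\chi_0$ equals one near $z=0$ and vanishes near $\mathcal N'$. The field $d$ is smooth. The subtracted term is negligible on $\mathcal N\cup\mathcal N'$, because $W|_{z=0}$ is negligible on $S$. It vanishes identically at $\kappa=0$, by (a).

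Use $\hat g_\kappa$ as target metric in (4.2), with $\hat R=R[\hat g_\kappa]$. The errors of $\hat\Phi_\kappa$ in Friedrich's equations and in the algebraic symmetries are smooth. They are negligible on $\mathcal N\cup\mathcal N'$ where $z\neq0$, and hence also at $z=0$. The same holds for

$$e_\kappa=\mathcal P(\hat\Phi_\kappa).$$

Moreover, $e_0=0$ for $z\geq0$.

#### The exact solution

Let $\chi_1$ be smooth, equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. For small $\delta>0$, set

$$f=\chi_1(z/\delta)\,\mathbf 1_{\mathcal W}\,e_\kappa.$$

This is smooth in all variables, because $e_\kappa$ is negligible on the sides of the wedge for every $\kappa$. Since $e_0$ vanishes for $z\geq0$, it is negligible at $z=0$. For any fixed $m$, Taylor's theorem gives

$$
\|f\|_{C^m}\leq c_m\delta^2+c_{m,\delta}|\kappa|. \tag{4.4}
$$

The function $t_*=t-z$ is a time function for small $\kappa$, since $|\mathrm dt_*|^2=-2+z^2V$ for a rescaled metric of the form (2.3). On the slab $-z_0\leq t_*\leq T+1$, we solve

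$$
\mathcal P(\hat\Phi_\kappa+w)-\mathcal P(\hat\Phi_\kappa)=-f \tag{4.5}
$$

with zero Cauchy data. To apply the stability theorem, we extend the problem to $z\in\mathbb R$. In $|z|>z_0/2$, we cut off the lower-order terms and interpolate $(h,U,z^2V)$ to values independent of $t$ and $z$, keeping $|z^2V|<1$.

Choose $\delta$ small, and then $|\kappa|$ small. By (4.4), a solution $w$ exists on the slab and is smooth in $\kappa$. It is of size $O(\delta^2)$ in $C^1$.

Once $w$ is known, (4.5) can be read as a linear wave equation for $w$, with principal part $\hat g_\kappa^{\mu\nu}\hat\nabla_\mu\hat\nabla_\nu$. Indeed, every other term on the left is a smooth multiple of $w$ or of $\hat\nabla w$. Thus $w$ is supported in the causal future of the support of $f$. This has two consequences:

- The field $w$ vanishes outside $\mathcal W$, which lies to the future of its null sides. It is therefore negligible on those sides.
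- At $\kappa=0$, the source lies in $z\leq0$, to the future of the null hypersurface $z=0$. Hence $w=0$ for $z\geq0$.

#### Recovering Einstein's equations

Choose $c>0$, independent of $\delta$, such that $|z^2V|\leq c|z|$ at $\kappa=0$. Put $v=-z\,\mathrm e^{ct}$, and consider the compact region

$$\mathcal R=\mathcal W\cap\{v\leq\delta\}\cap\{t_*\leq T+1\}.$$

There $z\geq-\delta$, so $f=e_\kappa$ and $\Phi_\kappa=\hat\Phi_\kappa+w$ solves (4.2).

On the face $v=\delta$, the metric $\hat g_0$ gives

$$|\mathrm dv|^2=\mathrm e^{2ct}(z^2V+2cz)\leq-c\,\delta.$$

For sufficiently small $\kappa$, the new metric differs from $\hat g_0$ by $O(\delta^2)$. This face is therefore spacelike, and it is a future boundary of $\mathcal R$. So is the face $t_*=T+1$. The past boundary lies in $\mathcal N\cup\mathcal N'$, where all the errors listed in Sec. 4.1 are negligible.

The energy inequality for the homogeneous wave systems now shows that these errors vanish throughout $\mathcal R$. The constant $|\mathrm d\Theta|^2-2\Theta s$ equals its value $\kappa$ on $\mathcal N$. Hence $\Theta_\kappa^{-2}\bar g_\kappa$ is an exact Einstein metric wherever $\Theta_\kappa\ne0$.

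The region $\mathcal R$ contains a neighbourhood of $J\times\mathscr S\times\{z=0\}$ independent of $\kappa$. Since $\Theta_0=z$ for $z\geq0$, the zero set of $\Theta_\kappa$ near $z=0$ is a graph depending smoothly on $\kappa$. The change of frame of Sec. 2.1, with the original $\mu$, turns the solution into a regular family. At $\kappa=0$ it returns $g_0$ in its original coordinates. This proves (4.1).

#### Summarizing

- The boundary is timelike for $\kappa>0$, null for $\kappa=0$ and spacelike for $\kappa<0$, within one smooth family.
- On compact sets including the boundary, $z^2g_\kappa-z^2g_0=O(\kappa)$ in every $C^m$ norm.
- The derivative expansion of $g_\kappa$ is finite at every order, so its fluid obeys (3.1) and (3.2). Truncating $\gamma$ before order $z^p$ leaves a remainder $O(z^p)$, uniformly in $\kappa$.

## 5 Examples

### 5.1 Arbitrary radiative Carrollian data

*Over any compact time interval, every smooth choice of the data (3.5) arises as the flat limit of a regular family of exact Einstein spacetimes.* In particular, the Bondi news and the whole subleading tower are unrestricted.

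It suffices to realize the data by an exact Ricci-flat metric and apply (4.1). This is essentially the asymptotic characteristic problem solved in [10,11], and it also follows from the construction above.

Realize the flat expansion by Borel's lemma, so that $E$ is negligible on $z=0$. Perform the reflection $(t,z)\to(T-t,-z)$, which preserves the form (2.3). Correct the metric along $\mathcal N$, and repeat Sec. 4.3 with $\kappa=0$ and $\mathcal N'=\{z=0\}$. The result is exact in a collar of $z\leq0$. All corrections are negligible on $z=0$, so the expansion is unchanged. Reflecting back gives the required metric, with $H_2=0$.

### 5.2 Fluids whose first pole is arbitrarily deep

Take a flat torus with $a_{ij}=\delta_{ij}$ and $\mu=\mathrm dt$. Choose constant $\varepsilon$, $q=0$, and

$$\tau_{ij}=\kappa^mt^me_{ij},\qquad m\geq1,$$

where $e_{ij}\neq0$ is constant, symmetric and traceless. The Cotton tensor vanishes, the fluid equations hold, and so does (3.1).

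Below order $\kappa^m$, these are the data of the planar black brane, for which every $H_n$ is zero. The first $m-1$ equations (3.2) therefore hold, and $\mathcal F_m=0$. The $m$-th equation fails, since its left-hand side is $m!\,e$. The line element is finite through order $1/r^m$ and has a pole at order $1/r^{m+1}$. No test at a fixed radial order can thus guarantee that a fluid has a flat limit.

### 5.3 Truncated fluids and Robinson–Trautman

Take $\mu=\mathrm dt$, and suppose that the relativistic fluid consists only of the terms retained in [1]:

$$q=Q+\kappa\boldsymbol\pi,\qquad\tau=-\Sigma/\kappa-\Xi,$$

with $a,\varepsilon,Q,\boldsymbol\pi,\Sigma,\Xi$ independent of $\kappa$. *Its expansion is finite at all orders only if it is the resummable Robinson–Trautman fluid.*

Condition (3.1) forces $\xi=0$, and hence $C=0$. The Cotton current and stress are then independent of $\kappa$ [1]. So (3.1) also forces $\Delta\tau=0$ and $\Delta q=\kappa\boldsymbol\pi$. Thus $H_3=0$, and $N=-8\pi G_{\rm N}\boldsymbol\pi$ is independent of $\kappa$.

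As long as the lower $H_p$ vanish, $P_n$ is obtained by evaluating (2.8) on $h=a$. In that case $\zeta=Nz^2$ and $U=-\frac23Nz^3$, and (2.8) equals

$$\tfrac13z^4\langle\nabla N\rangle-z^6\langle NN\rangle.$$

Equation (2.19) first gives $\kappa H_4=\frac13\langle\nabla N\rangle$, in agreement with [6]. Finiteness requires $N$ to be a conformal Killing field, and then $H_4=H_5=0$. The next step gives

$$H_6=-\frac2{9\kappa}\langle NN\rangle,$$

which forces $N=0$. A constant non-zero $\boldsymbol\pi$ on the flat torus, for instance, passes the test at order $1/r^2$ and fails at order $1/r^4$. This obstruction is quadratic, so the linearized theory does not detect it.

## 6 Conclusions

The smooth flat limit, established in [1] for algebraically special metrics, holds for every Ricci-flat spacetime with a smooth null infinity of spherical section. It holds for exact solutions, uniformly up to the boundary. For other compact sections, the Weyl tensor at infinity is the only obstruction. On the fluid side, Eqs. (3.1) and (3.2) are necessary and sufficient for finiteness of the derivative expansion, and Eq. (3.4) identifies the origin of each subleading Carrollian datum.

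The construction covers a neighbourhood of a compact stretch of null infinity. It says nothing about the deep interior, spatial infinity or logarithmic expansions. The radial series is shown to be uniformly asymptotic, and we do not claim that it converges. The approximating family is not unique, and its boundary metric at finite $\kappa$ is an output of the construction. Whether every family of boundary metrics allowed by Sec. 3 can be prescribed exactly, with estimates uniform in $\kappa$, is not settled here.

## A The Ricci tensor in the null frame

In this appendix, $\nabla$ is the connection of the bulk metric (2.3). We have $g^{-1}=G^{-1}-\ell\otimes\underline\ell-\underline\ell\otimes\ell$, and

$$[\ell,\underline\ell]=2\zeta-\tfrac12V'\ell,\qquad[\underline\ell,\partial_i]=-\partial_iU^j\partial_j+\tfrac12\partial_iV\,\ell.$$

Koszul's formula gives

$$
\begin{gathered}
\nabla_\ell\ell=0,\quad\nabla_\ell\underline\ell=\zeta,\quad\nabla_{\underline\ell}\ell=-\zeta+\tfrac12V'\ell,\quad\nabla_{\underline\ell}\underline\ell=\tfrac12DV-\tfrac12V'\underline\ell,\\
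\nabla_i\ell=K_i{}^j\partial_j+\zeta_i\ell,\qquad\nabla_i\underline\ell=\underline K_i{}^j\partial_j-\zeta_i\underline\ell,\\
\nabla_i\partial_j=D_i\partial_j+K_{ij}\underline\ell+\underline K_{ij}\ell.
\end{gathered}
$$

Thus $\operatorname{div}\ell=\vartheta$ and $\beta\equiv\operatorname{div}\underline\ell=\underline\vartheta-\frac12V'$. We use the identity

$$\mathrm{Ric}(X,Y)=\operatorname{div}(\nabla_XY)-X(\operatorname{div}Y)-\operatorname{tr}(\nabla X\circ\nabla Y).$$

Its three terms are listed below. Christoffel terms that cancel between the first and the third are omitted.

| $X,Y$ | $\operatorname{div}(\nabla_XY)$ | $X(\operatorname{div}Y)$ | $\operatorname{tr}(\nabla X\circ\nabla Y)$ |
|---|---|---|---|
| $\ell,\ell$ | $0$ | $\vartheta'$ | $\operatorname{tr}K^2$ |
| $\partial_i,\ell$ | $D_jK^j{}_i+\zeta_i'+\vartheta\zeta_i$ | $\partial_i\vartheta$ | $0$ |
| $\underline\ell,\ell$ | $\frac12(V''+\vartheta V')-D\cdot\zeta$ | $\underline\vartheta'-2D\cdot\zeta+\frac12V'\vartheta$ | $\operatorname{tr}K\underline K+2\zeta\cdot\zeta$ |
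| $\partial_i,\underline\ell$ | $D_j\underline K^j{}_i-\underline\ell(\zeta_i)-\beta\zeta_i$ | $\partial_i\beta$ | $\frac12K_i{}^j\partial_jV+\zeta_j\partial_iU^j+\frac12V'\zeta_i$ |
| $\underline\ell,\underline\ell$ | $\frac12\big(D^2V-\underline\ell(V')-\beta V'\big)$ | $\underline\ell(\beta)$ | $\operatorname{tr}\underline K^2+\frac14V'^2-\zeta\cdot DV$ |

These give (2.5), (2.6) and (2.9)–(2.11).

For the tangential components, the Gauss equation and the connection above give

$$
\begin{aligned}
G^{kl}R_{kilj}&=\mathcal K_GG_{ij}+\vartheta\underline K_{ij}+\underline\vartheta K_{ij}-(K\underline K+\underline KK)_{ij},\\
g\big(R(\ell,\partial_i)\underline\ell,\partial_j\big)&=\underline K'_{ij}-(\underline KK)_{ij}-D_i\zeta_j-\zeta_i\zeta_j.
\end{aligned}
$$

The Ricci component is the first line plus twice the symmetric part of the second. Therefore

$$
E_{ij}=2\underline K'_{ij}+\vartheta\underline K_{ij}+\underline\vartheta K_{ij}-2(K\underline K+\underline KK)_{ij}-2D_{(i}\zeta_{j)}-2\zeta_i\zeta_j+(\mathcal K_G+3\kappa)G_{ij}. \tag{A.1}
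$$

Raising an index yields (2.7) and (2.8).

Finally, suppose $E_{\ell i}=E_{ij}=0$, and set $Y^i=G^{ij}E_{\underline\ell j}$. With raised indices, the divergence-free tensor $E-\frac12g\operatorname{tr}E$ equals

$$E_{\ell\ell}\,\underline\ell\otimes\underline\ell+E_{\underline\ell\underline\ell}\,\ell\otimes\ell-\ell\otimes Y-Y\otimes\ell+E_{\ell\underline\ell}\,G^{-1}.$$

The $\underline\ell$ component of its divergence is (2.12). When $E_{\ell\ell}=E_{\ell\underline\ell}=0$, the other components are (2.13).

## References

[1] L. Ciambelli, C. Marteau, A. C. Petkou, P. M. Petropoulos and K. Siampos, *Flat holography and Carrollian fluids*, arXiv:1802.06809.

[2] G. Barnich, A. Gomberoff and H. A. González, *The flat limit of three dimensional asymptotically anti-de Sitter spacetimes*, arXiv:1204.3288.

[3] A. Poole, K. Skenderis and M. Taylor, *(A)dS₄ in Bondi gauge*, arXiv:1812.05369.

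[4] G. Compère, A. Fiorucci and R. Ruzziconi, *The Λ-BMS₄ group of dS₄ and new boundary conditions for AdS₄*, arXiv:1905.00971; *The Λ-BMS₄ charge algebra*, arXiv:2004.10769.

[5] P. Mao, *Asymptotics with a cosmological constant: the solution space*, arXiv:1901.04010; J. Tafel, *The Einstein metrics with smooth scri*, arXiv:2110.07688; M. Geiller and C. Zwikel, *The partial Bondi gauge: further enlarging the asymptotic structure of gravity*, arXiv:2205.11401.

[6] A. Campoleoni, A. Delfante, S. Pekar, P. M. Petropoulos, D. Rivera-Betancour and M. Vilatte, *Flat from anti-de Sitter*, arXiv:2309.15182.

[7] X. Bekaert, A. Campoleoni, S. Pekar and S. I. Aadharsh Raj, *Flat from AdS: in any even dimension and for any spin*, arXiv:2606.03955.

[8] H. Friedrich, *Einstein equations and conformal structure: existence of anti-de Sitter-type space-times*, J. Geom. Phys. 17 (1995) 125.

[9] H. Friedrich, *On the regular and the asymptotic characteristic initial value problem for Einstein's vacuum field equations*, Proc. R. Soc. Lond. A 375 (1981) 169; *Conformal Einstein evolution*, arXiv:gr-qc/0209018.

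[10] J. Kánnár, *On the existence of $C^\infty$ solutions to the asymptotic characteristic initial value problem in general relativity*, Proc. R. Soc. Lond. A 452 (1996) 945; D. Hilditch, J. A. Valiente Kroon and P. Zhao, *Improved existence for the characteristic initial value problem with the conformal Einstein field equations*, arXiv:2006.13757.

[11] A. Cabet, P. T. Chruściel and R. Tagne Wafo, *On the characteristic initial value problem for nonlinear symmetric hyperbolic systems, including Einstein equations*, arXiv:1406.3009.

[12] A. J. Fang, J. Szeftel and A. Touati, *Teukolsky on slowly-rotating Kerr–de Sitter in the vanishing Λ limit*, arXiv:2601.04117.

[13] R. Penrose, *Zero rest-mass fields including gravitation: asymptotic behaviour*, Proc. R. Soc. Lond. A 284 (1965) 159.

[14] R. K. Sachs, Proc. R. Soc. Lond. A 270 (1962) 103; E. T. Newman and T. W. J. Unti, J. Math. Phys. 3 (1962) 891; P. M. Chesler and L. G. Yaffe, arXiv:1309.1439.

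[15] A. D. Rendall, *Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations*, Proc. R. Soc. Lond. A 427 (1990) 221.

[16] P. T. Chruściel and T.-T. Paetz, *Solutions of the vacuum Einstein equations with initial data on past null infinity*, arXiv:1307.0321.

[17] T.-T. Paetz, *Conformally covariant systems of wave equations and their equivalence to Einstein's field equations*, arXiv:1306.6204.

[18] D. A. Carranza, A. E. Hursit and J. A. Valiente Kroon, *Conformal wave equations for the Einstein-tracefree matter system*, arXiv:1902.01816.

[19] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Ration. Mech. Anal. 58 (1975) 181; M. E. Taylor, *Partial Differential Equations III*, Springer, Ch. 16.
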